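\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}

\title{A short construction of big Lipschitz one sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $E\subset\R$ is called $\Lip 1$ if $\mathbf 1_E$ is the ``big Lip'' function of some continuous $f\colon\R\to\R$. Buczolich, Hanson, Maga and V\'ertesy proved that every $G_\delta$ set of uniform density type is $\Lip 1$. We give a short, self-contained proof of their theorem.

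The argument makes no use of uniformity. It therefore yields the strictly stronger result that every strongly one-sided dense $G_\delta$ set is $\Lip 1$.
\end{abstract}

\section{Introduction}

For a continuous function $f\colon\R\to\R$ put
\[
M_f(x,r)=\frac1r\max_{|y-x|\le r}|f(y)-f(x)|.
\]
The big and little Lipschitz functions of $f$ are
\[
\Lip f(x)=\limsup_{r\to0^+}M_f(x,r),\qquad
\lip f(x)=\liminf_{r\to0^+}M_f(x,r).
\]
A set $E\subset\R$ is $\Lip 1$ if $\Lip f=\mathbf 1_E$ for some continuous $f$, and $\lip 1$ sets are defined in the same way.

These two classes were introduced by Buczolich, Hanson, Maga and V\'ertesy \cite{BHMV}, who later characterized the $\lip 1$ sets \cite{char}. Less is known about $\Lip 1$ sets. By \cite{BHMV} they are $G_\delta$ and weakly dense (each point of the set lies in arbitrarily short intervals in which the set has relative measure arbitrarily close to $1$), but these two properties are not sufficient. By \cite{mod}, every measurable set differs from a $\Lip 1$ set by a null set. The analogous problem for the local Lipschitz constant was recently studied by W\'ojcicki \cite{W}.

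The main theorem of \cite{BHMV} is a sufficient condition based on the following notion. Here $|\cdot|$ is Lebesgue measure.

\begin{definition}\label{def:udt}
For a measurable set $E\subset\R$ let
\[
D_E(x,r)=\frac1r\max\bigl\{|E\cap[x-r,x]|,\ |E\cap[x,x+r]|\bigr\},
\]
and let $E^{\gamma,\delta}$ be the set of those $x$ for which $D_E(x,r)\ge\gamma$ whenever $0<r\le\delta$. The set $E$ has \emph{uniform density type} (UDT) if there are sequences $\gamma_n\nearrow1$ and $\delta_n\searrow0$ such that each point of $E$ lies in $E^{\gamma_n,\delta_n}$ for infinitely many $n$.
\end{definition}

The theorem says that $G_\delta$ sets with UDT are $\Lip 1$. The only earlier proof we know of is the original one \cite[Section 5]{BHMV}. It uses two approximation lemmas to build, by a joint recursion, a sequence of functions and a sequence of neighbourhoods of them subject to seven conditions. The slopes are kept slightly below $1$ to leave room for later corrections.

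We work with the derivative instead and keep it equal to $\pm1$ on $E$. Write $\R\setminus E$ as a union of closed sets $F_n$. Each $F_n$ gets its own zigzag, flat on $F_n$ and chosen independently of the others. We insert the $n$th zigzag only in a thin neighbourhood of $F_n\setminus F_{n-1}$ and never correct the error this causes. Thinness is measured by a weighted integral, and the one resulting inequality, \eqref{eq:error}, controls $\Lip f$ both on $E$ and off $E$.

Several ingredients come from \cite{BHMV}: the exhaustion by the sets $F_n$, zigzags of quadratically small height, the choice between two radii near a turning point, and the representation of $f$ as the integral of a sign over $E$ (the ternary decompositions of that paper). Locally finite sets of division points are also used in \cite{mod}. Our partitions are of Whitney type, and changing the sign of a derivative on rapidly shrinking open sets is a classical device going back to Zahorski \cite{Z}.

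In Section \ref{sec:prelim} we recall strong one-sided density, which follows at once from UDT. In Section \ref{sec:main} we prove that this weaker property is already enough. Thus
\[
G_\delta+\text{UDT}\ \Rightarrow\ G_\delta+\text{strongly one-sided dense}\ \Rightarrow\ \Lip 1 .
\]
We have not found the second implication in the literature. It strictly extends the theorem of \cite{BHMV}, because there is a closed, strongly one-sided dense set without UDT \cite[Theorem 3.1]{sosd}.

\section{Preliminary definitions and results}\label{sec:prelim}

We write $d(S,T)$ for the distance between two sets, with $d(S,\emptyset)=\infty$. From now on $[x,y]$ is the closed interval with endpoints $x$ and $y$, taken in either order. A set $P\subset\R$ is \emph{locally finite in} an open set $G$ if every compact subset of $G$ contains only finitely many points of $P$.

We use outer regularity in the following form \cite[Theorem 2.18]{R}: if a Borel measure on an open set $G\subset\R$ is finite on compact sets, then every Borel set of measure zero lies in open subsets of $G$ of arbitrarily small measure.

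\begin{definition}[\cite{BHMV}]
A measurable set $E$ is \emph{strongly one-sided dense} if $\lim_{r\to0^+}D_E(x,r)=1$ for every $x\in E$.
\end{definition}

\begin{proposition}[\cite{BHMV}]\label{prop:udt}
A set with UDT is strongly one-sided dense.
\end{proposition}

\begin{proof}
If $x\in E^{\gamma_n,\delta_n}$, then $\liminf_{r\to0^+}D_E(x,r)\ge\gamma_n$. For $x\in E$ this holds with arbitrarily large $n$, and $D_E\le1$.
\end{proof}

\section{Strongly one-sided dense $G_\delta$ sets are $\Lip 1$}\label{sec:main}

\begin{theorem}\label{thm:main}
Every strongly one-sided dense $G_\delta$ set $E\subset\R$ is $\Lip 1$. In particular, every $G_\delta$ set with UDT is $\Lip 1$.
\end{theorem}

Fix such a set $E$ and let $\mu(A)=|A\cap E|$. The following lemma provides the zigzags.

\begin{lemma}\label{lem:zigzag}
Let $F$ be a closed set disjoint from $E$, and let $G=\R\setminus F$. There are a partition $\W$ of $G$ into intervals $[p,q)$ and a function $s\colon G\to\{-1,1\}$ such that
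\begin{enumerate}[(i)]
\item $|I|\le d(I,F)^2$ for every $I\in\W$;
\item the set $Q$ consisting of the endpoints of the intervals in $\W$ and the discontinuities of $s$ is locally finite in $G$;
\item $\bigl|\int_x^y s\,d\mu\bigr|\le(y-x)^2$ for all $x\in F$ and $y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut each component of $G$ along an increasing two-sided sequence tending to its two ends. Each resulting interval has positive distance from $F$, so it can be divided into finitely many intervals satisfying (i). These form $\W$. Split each $I\in\W$ into two intervals of equal $\mu$-measure, and put $s=1$ on the left one and $s=-1$ on the right one. Then (ii) holds and $\int_I s\,d\mu=0$.

If $x\in F$, then a member of $\W$ that meets $[x,y]$ either lies in $[x,y]$ or contains $y$. Since $\mu(F)=0$, the only contribution to the integral in (iii) comes from the interval $I\in\W$ containing $y$, if there is one. Its absolute value is at most $|I|\le d(I,F)^2\le(y-x)^2$.
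\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose closed sets $\emptyset=F_0\subset F_1\subset\cdots$ with union $\R\setminus E$, and let $G_n=\R\setminus F_n$. For $n\ge1$ apply Lemma \ref{lem:zigzag} to $F_n$ to obtain $\W_n$, $s_n$ and $Q_n$. Put $P_0=\emptyset$ and $P_n=Q_1\cup\dots\cup Q_n$, so that $P_n$ is locally finite in $G_n$.

\medskip
\noindent\emph{Definition of $f$.}
For $n\ge0$ let $\rho_n(x)$ be the largest $\rho\in[0,2^{-n}]$ such that $(x-\rho,x+\rho)$ misses $F_n$ and contains at most one point of $P_n$. Then $\rho_n=0$ on $F_n$, $\rho_n>0$ on $G_n$, and $\rho_{n+1}\le\rho_n$. The defining property passes to subintervals, so $\rho_n$ is $1$-Lipschitz.

For $n\ge1$ the measure $\rho_{n-1}^{-2}\,d\mu$ on $G_{n-1}$ is therefore finite on compact sets, and it vanishes on $F_n\setminus F_{n-1}$. By outer regularity there is an open set $V_n$ with
\begin{equation}\label{eq:V}
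F_n\setminus F_{n-1}\subset V_n\subset G_{n-1},\qquad
\int_{V_n}\rho_{n-1}^{-2}\,d\mu\le2^{-n}.
\end{equation}
Let $g_0\equiv1$. Let $g_n=s_n$ on every interval of $\W_n$ that is contained in $V_n$, and let $g_n=g_{n-1}$ elsewhere. An interval missing $F_n\cup P_n$ lies in a single member of $\W_n$, and $s_n$ is constant on it. Hence, by induction,
\begin{equation}\label{eq:const}
\text{$g_n$ is constant on every interval that misses $F_n\cup P_n$.}
\end{equation}
Define
\[
g=\limsup_{n\to\infty}g_n,\qquad f(x)=\int_0^x g\,d\mu .
\]
As $g$ takes only the values $\pm1$, the function $f$ is $1$-Lipschitz, and $\Lip f\le1$ everywhere.

\medskip
\noindent\emph{The error estimate.}
Let $x,y\in\R$ and $m>n\ge1$. On $[x,y]$ we have $\rho_{m-1}\le\rho_n\le\rho_n(x)+|y-x|$, so \eqref{eq:V} gives
\[
\mu([x,y]\cap V_m)\le2^{-m}\bigl(\rho_n(x)+|y-x|\bigr)^2 .
\]
Now $g=g_n$ outside $\bigcup_{m>n}V_m$, and $|g-g_n|\le2$. Summing over $m>n$ we obtain
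\begin{equation}\label{eq:error}
\Bigl|f(y)-f(x)-\int_x^y g_n\,d\mu\Bigr|\le\bigl(\rho_n(x)+|y-x|\bigr)^2 .
\end{equation}

\medskip
\noindent\emph{Points outside $E$.}
Let $x\in F_n\setminus F_{n-1}$. If $t\in G_n$, then the interval of $\W_n$ containing $t$ has length at most $(t-x)^2$, so it lies in $V_n$ when $t$ is close to $x$. Thus $g_n=s_n$ $\mu$-almost everywhere in a neighbourhood of $x$. Since $\rho_n(x)=0$, Lemma \ref{lem:zigzag}(iii) and \eqref{eq:error} give
\[
|f(y)-f(x)|\le2(y-x)^2
\]
for all $y$ near $x$. Hence $\Lip f(x)=0$.

\medskip
\noindent\emph{Points of $E$.}
Let $x\in E$, $n\ge2$ and $\rho=\rho_n(x)>0$. The interval $(x-\rho,x+\rho)$ misses $F_n$ and contains at most one point of $P_n$. If it contains such a point at distance less than $\rho/n$ from $x$, put $r=\rho$. Otherwise put $r=\rho/n$. In either case, \eqref{eq:const} shows that $g_n$ is constant on each of the intervals $(x-r,x-r/n)$ and $(x+r/n,x+r)$. Choosing $y=x\pm r$ with $\mu([x,y])=rD_E(x,r)$, we get
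\[
\Bigl|\int_x^y g_n\,d\mu\Bigr|\ge rD_E(x,r)-\frac{2r}{n}.
\]
Since $r\le\rho\le\min\{nr,2^{-n}\}$, the right-hand side of \eqref{eq:error} is at most $4\rho^2\le4n2^{-n}r$. Therefore
\[
M_f(x,r)\ge\frac{|f(y)-f(x)|}{r}\ge D_E(x,r)-\frac2n-\frac{4n}{2^n}.
\]
As $n\to\infty$ we have $r\to0$, and so $D_E(x,r)\to1$. Hence $\Lip f(x)=1$.

This proves $\Lip f=\mathbf 1_E$. The assertion about UDT sets follows from Proposition \ref{prop:udt}.
\end{proof}

\begin{remark}
The density assumption was used only in the final limit. For an arbitrary $G_\delta$ set $E$, the same construction gives a $1$-Lipschitz function $f$ with $f'=0$ off $E$ and $\Lip f(x)\ge\liminf_{r\to0^+}D_E(x,r)$ for all $x\in E$.
\end{remark}

Taking $E=\R\setminus\mathbb Q$ we recover the observation of \cite{BHMV} that the irrationals form a $\Lip 1$ set. Moreover, every $\lip 1$ set is strongly one-sided dense, and every $\Lip 1$ set is $G_\delta$ \cite[Section 4]{BHMV}. Together with Theorem \ref{thm:main}, these two facts give the following.

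\begin{corollary}
A $\lip 1$ set is $\Lip 1$ if and only if it is $G_\delta$.
\end{corollary}

\section{Open problems}

The problem of characterizing $\Lip 1$ sets, posed in \cite{BHMV}, is not settled by Theorem \ref{thm:main}. As noted in \cite{sosd}, the set $\{0\}\cup\bigcup_{n\ge2}[n^{-n-1/2},n^{-n}]$ is $\Lip 1$ but is not strongly one-sided dense. For $G_\delta$ sets, being $\Lip 1$ thus lies strictly between $\lim_{r\to0^+}D_E(x,r)=1$ on $E$ and weak density, which amounts to $\limsup_{r\to0^+}D_E(x,r)=1$ on $E$. It remains to find the exact condition.

\end{document}
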